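# A short proof of the Simon–Walsberg theorem on dp-minimal expansions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simon and Walsberg characterized the dp-minimal expansions of algebraic closures of finite fields, of non-singular ordered abelian groups with finitely many convex subgroups, and of non-singular subgroups of the circle. We give an elementary proof of the whole theorem, in both directions. Dp-minimality enters only through one pigeonhole lemma. For fields we then count in a finite subfield, and for groups we compare finitely many translates of a set on finitely many intervals.

## 1. Introduction

In a formula $\varphi(x,y)$, $x$ is a single variable and $y$ is a tuple. An *instance* of $\varphi$ in a structure $\mathscr M$ is a set $\varphi(M,b)$. An abelian group $G$ is *non-singular* if $G/nG$ is finite for all $n\ge1$.

Let $\mathscr M$ be an $L$-structure with theory $T$, and let $\mathscr M^\diamond$ be an expansion to $L^\diamond$ with theory $T^\diamond$. Following [SW], $T^\diamond$ is *weakly $T$-minimal* if for every $L^\diamond$-formula $\varphi(x,y)$ there is an $L$-formula $\psi(x,z)$ with the following property. Whenever $\mathscr O\models T^\diamond$ and $\mathscr P\succ\mathscr O|L$ is sufficiently saturated, every instance of $\varphi$ in $\mathscr O$ is the trace on $O$ of an instance of $\psi$ in $\mathscr P$.

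**Theorem** (Simon–Walsberg [SW, Theorem 2.3]). *Let $\mathscr M$ be one of the following:*

1. *the algebraic closure of a finite field;*
2. *a non-singular ordered abelian group with finitely many convex subgroups;*
3. *a non-singular subgroup of $\mathbb R/\mathbb Z$ with the induced cyclic order.*

*Then $\mathscr M^\diamond$ is dp-minimal if and only if $T^\diamond$ is weakly $T$-minimal.*

### The known proof

The only earlier proof I know is that of [SW].

- Case (1) is deduced from Johnson's theorem [J] that an infinite dp-minimal field is strongly minimal or carries a definable V-topology, together with the classification of V-topologies.
- Case (2) uses Shelah's theorem on externally definable sets [Sh], results of Goodrick [G] and Simon [S1] on densely ordered groups, the classification of dp-minimal expansions of $(\mathbb Z,+,<)$ [ADHMS], and the theory of regular ordered groups. It treats dense and discrete groups separately and ends with an induction on convex subgroups.
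- Case (3) adapts these arguments to a local group.
- The converse uses dp-minimality of non-singular ordered abelian groups [JSW, Proposition 5.1], proved there from the relative quantifier elimination of [CH].

### What is new

The proof in Sections 2–5 assumes none of these results. It needs no topology, no distinction between dense and discrete groups, and no induction on convex subgroups. Cases (2) and (3) are proved by a single argument. The main new steps are the counting argument of Proposition 2 and the passage from one period to all periods in Lemma 4. Section 6 derives the two more general theorems on ordered groups stated in [SW]. The $p$-adic results of [SW] are separate theorems and are not treated here.

Besides compactness, extraction of indiscernibles, Chebyshev's inequality and strong minimality of algebraically closed fields, we use only the two standard equivalent definitions of dp-minimality ([S2, Chapter 4], [DGL]). They require the following in every model.

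**(D1)** Given two mutually indiscernible infinite sequences and an element $c$, one of the sequences is indiscernible over $c$.

**(D2)** There are no sequences $(A_i)_{i<\omega}$ and $(B_j)_{j<\omega}$, each consisting of instances of one formula, such that for all $i,j$ some point lies in $A_i$ and $B_j$ and in no other term of either sequence.

Several ideas have precedents. For intervals, Lemma 1 is a finite version of Simon's lemma that a definable family has finitely many germs. Simon applied that lemma to translates to obtain eventual periods [S1, §§2–3], and Lemma 3 follows this idea. The grid $x_i+ax_j$ in Proposition 2 is a standard device for dp-minimal fields; see [J]. Deducing dp-minimality from a linear bound on types is also standard [DGL, ADHMS]. Lemma 7 is a Presburger-style elimination, close in spirit to Simon's treatment of monotone relations [S1, §4].

Both sides of the theorem hold trivially if $M$ is finite, so we assume throughout that $M$ is infinite.

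## 2. The pigeonhole lemma

Call a family of subsets of $M$ *uniform* if its members are instances of one $L^\diamond$-formula.

**Lemma 1.** *Suppose $\mathscr M^\diamond$ is dp-minimal and $\mathcal A,\mathcal B$ are uniform families. There is $N\ge2$ such that for all $A_1,\dots,A_N\in\mathcal A$ and $B_1,\dots,B_N\in\mathcal B$ there are $i<i'$ and $j<j'$ with*
$$(A_i\triangle A_{i'})\cap(B_j\triangle B_{j'})=\varnothing .$$

*Proof.* Otherwise compactness gives, in an elementary extension, two infinite sequences of parameters for which all these intersections are nonempty. By Ramsey's theorem and compactness, we may take the sequences mutually indiscernible. Neither is indiscernible over a point of $(A_1\triangle A_2)\cap(B_1\triangle B_2)$, contrary to (D1). ∎

## 3. Fields

**Proposition 2.** *Let $\mathscr M^\diamond$ be a dp-minimal expansion of an infinite algebraic extension of $\mathbb F_p$. For each formula $\varphi(x,y)$ there is $N$ such that every instance of $\varphi$, or its complement, has fewer than $N$ elements.*

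*Proof.* Apply Lemma 1 with $\mathcal A=\mathcal B$ the family of sets $\{x:ax+b\in X\}$, where $a,b\in M$ and $X$ is an instance of $\varphi$ or of $\neg\varphi$. Let $N$ be the resulting constant.

Suppose that such an $X$ and its complement both have at least $N$ elements. Choose a finite subfield $F$, of size $q>4N^{10}$, containing $N$ elements of each. Put $\delta=|X\cap F|/q$. Replacing $X$ by its complement if necessary, assume $\delta\le1/2$.

*A lower bound for $\delta$.* Fix distinct $x_1,\dots,x_N\in X\cap F$. For $a\in F^\times$ put
$$A_i=x_i+aX,\qquad B_j=ax_j+X,$$
and take $i<i'$, $j<j'$ from Lemma 1. The point $x_i+ax_j$ lies in $A_i\cap B_j$, so it also lies in $A_{i'}$ or in $B_{j'}$. That is,
$$x_j+\frac{x_i-x_{i'}}{a}\in X\qquad\text{or}\qquad x_i+a(x_j-x_{j'})\in X .$$
As the indices vary, there are $2N\binom N2\le N^3$ such conditions on $a$. Each says that an injective function $F^\times\to F$ takes a value in $X$, so each holds for at most $\delta q$ values of $a$. Hence $q-1\le N^3\delta q$, and so
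$$\delta\ge \frac1{2N^3}. \tag{1}$$

*An upper bound for $\delta$.* Choose $2N$ independent random maps $g_1,\dots,g_N,h_1,\dots,h_N$ of the form $x\mapsto ax+b$, with $(a,b)$ uniform in $F^2$. Now put $A_i=g_i^{-1}(X)$ and $B_j=h_j^{-1}(X)$. For fixed $i<i'$ and $j<j'$, let
$$Z=|F\cap(A_i\triangle A_{i'})\cap(B_j\triangle B_{j'})|.$$
A random affine map takes independent uniform values at any two distinct points of $F$. So $Z$ is a sum of $q$ pairwise independent indicator variables, each with mean $\rho=(2\delta(1-\delta))^2\ge\delta^2$. Chebyshev's inequality gives
$$\Pr(Z=0)\le\frac{q\rho(1-\rho)}{(q\rho)^2}\le\frac1{q\delta^2}.$$
By Lemma 1, in every outcome one of these at most $N^4$ variables $Z$ vanishes. Hence
$$q\delta^2\le N^4. \tag{2}$$

Together, (1) and (2) give $q\le4N^{10}$, a contradiction. ∎

The conclusion of Proposition 2 is first-order. So in every model of $T^\diamond$, each instance of $\varphi$ is an instance of the ring formula
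$$\Big(\sum_{i<N}z_ix^i=0\Big)\leftrightarrow(w=0).$$
This proves the forward implication in case (1).

## 4. Ordered and cyclically ordered groups

### A common setting

We use an ordered abelian group $\Gamma$, a convex set $D\subseteq\Gamma$, and a homomorphism $\pi:\Gamma\to M$ that maps $D$ bijectively onto $M$.

- If $\mathscr M$ is an ordered abelian group, take $\Gamma=D=M$ and $\pi=\mathrm{id}$.
- If $M\le\mathbb R/\mathbb Z$, let $\Gamma\le\mathbb R$ be its preimage, $\pi$ the quotient map, and $D=\Gamma\cap[0,1)$.

Identify the set $M$ with $D$. Sums and inequalities are taken in $\Gamma$, and $x\equiv_n y$ means $x-y\in n\Gamma$. If $M$ is non-singular then so is $\Gamma$, because the kernel of $\Gamma/n\Gamma\to M/nM$ has at most $n$ elements.

The relations $<$ and $\equiv_n$ on $D$ are definable in $\mathscr M$ without parameters. Only the cyclic case needs checking. Write $C$ for the cyclic order and $\oplus$ for addition modulo $1$. Then $x<y$ if and only if $x=0\ne y$ or $C(0,x,y)$. Also, $x\oplus t=x+t$ exactly when $x\le x\oplus t$. So for $x\le y$ we have $x\equiv_n y$ if and only if there are $t\in D$ and $x=x_0\le x_1\le\dots\le x_n=y$ with $x_{i+1}=x_i\oplus t$.

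An *interval* will mean a set $[a,b]\subseteq D$ with $a\le b$. Its *length* is $b-a$.

### Periods

Assume $\mathscr M^\diamond$ is dp-minimal and fix an $L^\diamond$-formula $\varphi(x,y)$. Take $N$ from Lemma 1, where $\mathcal A$ is the family of intervals and $\mathcal B$ is the family of translates, in the group $M$, of instances of $\varphi$. Put
$$n=N!,\qquad K=4N^2n .$$

Let $X$ be any instance of $\varphi$, and let $f:\Gamma\to\{0,1\}$ be the indicator function of $\pi^{-1}(X)$. Call an element $p\ge0$ of $\Gamma$ a *period* of an interval $J$ if
$$f(x)=f(x+p)\quad\text{whenever }x,\ x+p\in J .$$
Since $J$ is convex, a sum of periods is a period. Any $p$ greater than the length of $J$ is vacuously a period.

Call $J$ *plain* if $nt$ is a period of $J$ for every $t>0$ in $\Gamma$. Equivalently, $X$ agrees on $J$ with a union of $\equiv_n$-classes.

**Lemma 3.** *Let $t>0$. Among any $2N$ pairwise disjoint intervals, one has period $nt$.*

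*Proof.* List the intervals as $J_1<\dots<J_{2N}$. We may assume that each has length at least $nt$. For $1\le i,j\le N$, let $A_i$ be the convex hull of $J_{2i-1}\cup J_{2i}$, and let
$$B_j=\{x\in D:f(x+jt)=1\}\in\mathcal B.$$
The $A_i$ are disjoint, so Lemma 1 gives $i$ and $j<j'$ such that
$$f(x+jt)=f(x+j't)\quad\text{for all }x\in A_i .$$
If $y\in J_{2i}$, then $y-jt\in A_i$, because $J_{2i-1}$ has length at least $jt$. Hence $f(y)=f(y+(j'-j)t)$. So $(j'-j)t$ is a period of $J_{2i}$, and so is its multiple $nt$. ∎

In Lemma 3 the interval depends on $t$. We remove this dependence by applying the lemma twice. The first application produces many identical copies of one interval, and the second is made to those copies.

**Lemma 4.** *Among any $K$ pairwise disjoint intervals of the same length $\ell>0$, one is plain.*

*Proof.* Split the intervals into $2N$ blocks, each consisting of $2Nn$ consecutive intervals. The convex hulls of the blocks are disjoint and have length at least $2Nn\ell$. By Lemma 3, one hull has period $n\ell$. Let $J$ be the first interval of that block.

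The $2N$ intervals $J+in\ell$, for $0\le i<2N$, are disjoint and lie in the hull. Moreover $f(x+in\ell)=f(x)$ for $x\in J$, so they all have the same periods as $J$. For every $t>0$, one of them has period $nt$ by Lemma 3. Hence $J$ is plain. ∎

To handle intervals of different lengths, put
$$H(J)=\{h\in\Gamma:\ nt\text{ is a period of }J\text{ whenever }0\le t\le|h|\}.$$
This set is symmetric and convex, and it contains $0$. It is closed under addition: any $t$ with $0\le t\le|h|+|h'|$ is a sum $t_1+t_2$ with $0\le t_1\le|h|$ and $0\le t_2\le|h'|$. So $H(J)$ is a convex subgroup of $\Gamma$. When $\mathscr M$ is an ordered group, $H(J)$ is definable in $\mathscr M^\diamond$.

**Lemma 5.** *There are no $K$ pairwise disjoint non-plain intervals $J_1,\dots,J_K$ with $H(J_1)=\dots=H(J_K)$.*

*Proof.* Suppose there are. For each $i$, choose $t_i>0$ such that $nt_i$ is not a period of $J_i$, and let $t=\min_i t_i$. Every $J_i$ has length at least $nt$, and $t$ lies outside the common group $H(J_i)$.

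So each $J_i$ contains points $x$ and $x+ns$, with $0<s\le t$, at which $f$ differs. These two points lie in a subinterval of $J_i$ of length exactly $nt$. We obtain $K$ disjoint non-plain intervals of length $nt$, contrary to Lemma 4. ∎

### Conclusion

A set *alternates* along $x_1<\dots<x_k$ if it contains exactly one of $x_i,x_{i+1}$ for each $i<k$. Say that $\varphi$ has *bounded alternation* if, for some $n,k\ge1$, no instance of $\varphi$ alternates along $k$ points of one $\equiv_n$-class.

In cases (2) and (3), $\Gamma$ has finitely many convex subgroups, say $r$. (In case (3), $r=2$.) If $X$ alternated along points $x_1<\dots<x_{2rK}$ of one $\equiv_n$-class, then the $rK$ intervals $[x_{2i-1},x_{2i}]$ would be disjoint and non-plain. Some $K$ of them would have the same group $H(J)$, contrary to Lemma 5. Since $n$ and $K$ depend only on $\varphi$, every formula has bounded alternation.

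The next lemma therefore completes the forward implication in cases (2) and (3).

**Lemma 6.** *Let $\mathscr M$ be a non-singular ordered abelian group or a non-singular subgroup of $\mathbb R/\mathbb Z$, and let $\mathscr M^\diamond$ be any expansion. If every $L^\diamond$-formula has bounded alternation, then $T^\diamond$ is weakly $T$-minimal.*

*Proof.* Let $n,k$ witness bounded alternation of $\varphi$, and let $e$ be the number of $\equiv_n$-classes. These facts are first-order, so they hold in every $\mathscr O\models T^\diamond$. An instance of $\varphi$ in $\mathscr O$ therefore meets each class in at most $k$ relatively convex pieces. So it has the form
$$\bigcup_{i=1}^{ek}\{x\in C_i: x\equiv_n w_i\}, \tag{3}$$
where $w_i\in O$ and each $C_i\subseteq O$ is convex, possibly empty.

If $C_i\neq\varnothing$, the conditions $u\le c$ (for $c\in C_i$) and $u>d$ (for $d\in O$ below $C_i$) are finitely satisfiable. They are therefore realized by some $u_i$ in the saturated extension $\mathscr P$. Choose $v_i$ symmetrically. If $C_i=\varnothing$, take any $u_i>v_i$. Then (3) is the trace on $O$ of an instance of the fixed $L$-formula
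$$\bigvee_{i=1}^{ek}(u_i\le x\le v_i\ \wedge\ x\equiv_n w_i).\qquad∎$$

## 5. The converse

Say that a structure has *linear growth* if for every finite set of formulas $\varphi(x,y)$ there is $c$ such that any $m\ge1$ instances of them generate a Boolean algebra with at most $cm$ atoms. This is a property of the theory.

Linear growth implies (D2): the first $m$ terms of two sequences violating (D2) would generate at least $m^2$ atoms. Also, if $T$ has linear growth and $T^\diamond$ is weakly $T$-minimal, then $T^\diamond$ has linear growth, because taking traces does not increase the number of atoms. So it suffices to show that $\mathscr M$ has linear growth.

In case (1), strong minimality gives $k$ such that each of the relevant instances, or its complement, has at most $k$ elements. So $m$ instances generate at most $km+1$ atoms.

For groups we use the following lemma. A *ray* is an upward closed or downward closed subset of $\Gamma$, possibly empty.

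**Lemma 7.** *A non-singular ordered abelian group $\Gamma$ has quantifier elimination in the language with $0,+,-$, a predicate for every ray, and a predicate for every coset of every $n\Gamma$, $n\ge1$.*

*Proof.* Equations and inequalities are Boolean combinations of ray conditions, and the complement of a ray is a ray. The coset conditions in a formula are decided once we fix the classes of all variables modulo a suitable $n\Gamma$, and there are finitely many ways to do so. It is thus enough to eliminate the quantifier from
$$\exists x\in Q\ \bigwedge_i\ d_ix+\lambda_i(y)\in R_i .$$
Here $Q$ is a coset of $n\Gamma$, the $d_i$ are nonzero integers, the $\lambda_i$ are $\mathbb Z$-linear forms, and the $R_i$ are rays.

Multiplication by a nonzero integer $e$ is strictly monotone. So for every ray $R$ there is a ray $R'$ with $u\in R\iff eu\in R'$. We may therefore assume that all $d_i$ equal one $d>0$. Replacing $dx$ by $x$, and $Q$ by the coset $dQ$ of $dn\Gamma$, we may assume $d=1$.

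The intersection of finitely many rays is the intersection of at most two of them. So the formula is equivalent to the conjunction, over all pairs $i,j$, of
$$\exists x\in Q\ \big(x+\lambda_i(y)\in R_i\ \wedge\ x+\lambda_j(y)\in R_j\big).$$
Split into finitely many cases according to the coset $Q'=Q+\lambda_i(y)$. In each case the last formula says
$$\lambda_j(y)-\lambda_i(y)\in\bigcup_{w\in Q'\cap R_i}(R_j-w).$$
A union of translates of one ray is a ray, so this condition is quantifier-free. ∎

Fix finitely many formulas of $(\Gamma,+,<)$. By Lemma 7 there are $s$ and $n$ such that each of their instances is a Boolean combination of at most $s$ rays and of cosets of $n\Gamma$. So $m$ instances generate at most $(sm+1)|\Gamma/n\Gamma|$ atoms.

Thus every non-singular ordered abelian group has linear growth, which settles case (2). In case (3), $\mathscr M$ is definable on $D\subseteq\Gamma$ using the parameter $1$, so it inherits linear growth from $\Gamma$. This completes the proof of the Theorem. ∎

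## 6. The two companion theorems

This section is not needed for the Theorem. It shows that the same lemmas give the more general statements [SW, Theorems 2.7 and 2.8]. Here $\mathscr M^\diamond$ expands an arbitrary ordered abelian group $(M,+,<)$. Lemmas 3–5 apply in this generality, since they used neither non-singularity nor any hypothesis on convex subgroups.

We first check the known fact that **dp-minimality forces non-singularity**. Fix $m\geq 1$, and take $N$ from Lemma 1 for intervals and cosets of $mM$. Suppose $a_1,\dots,a_N$ lie in distinct cosets, and choose $b>\max_j|a_j|$. The intervals $[-b,b]+3imb$, for $1\le i\le N$, are disjoint, and each meets every $a_j+mM$. This contradicts Lemma 1.

**Corollary 8.** *Suppose $\mathscr M^\diamond$ defines only finitely many convex subgroups. Then $\mathscr M^\diamond$ is dp-minimal if and only if every unary definable set in every elementary extension $\mathscr O$ is a finite union of sets $C\cap(a+nO)$ with $C$ convex.*

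*Proof.* Suppose $\mathscr M^\diamond$ is dp-minimal. The groups $H(J)$ are definable, so there are finitely many of them, and Lemma 5 gives bounded alternation as before. Since $M$ is non-singular, (3) is the required description.

Conversely, assume the description. We may take all moduli positive, since singletons are convex. For $m\ge 1$ write
$$M\setminus mM=\bigcup_i C_i\cap(a_i+n_iM),$$
and discard the terms with $C_i$ bounded above. Then $M\setminus mM$ and $\bigcup_i(a_i+n_iM)$ agree on all large elements. Both sets are invariant under $(m\prod_i n_i)M$, so they are equal. Neumann's lemma [N] says that in a finite cover of a group by cosets, the cosets of subgroups of infinite index can be omitted. As $mM$ cannot be omitted from $M=mM\cup\bigcup_i(a_i+n_iM)$, it has finite index. So $M$ is non-singular.

Given $\varphi$, let $\theta_k(y)$ say that $\varphi(x,y)$ does not alternate along $k$ points of one $\equiv_{k!}$-class. Each $\theta_k$ implies $\theta_{k+1}$, and every tuple in every elementary extension satisfies some $\theta_k$. By compactness one $\theta_k$ holds identically, so $\varphi$ has bounded alternation. Lemma 6 and Section 5 now give dp-minimality. ∎

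**Corollary 9.** *Let $\mathscr M^\diamond$ be dp-minimal and $X\subseteq M$ definable. There are $n\ge1$ and a definable equivalence relation $E$ with convex classes, only finitely many of them finite, such that on each class $X$ agrees with a finite union of cosets of $nM$.*

*Proof.* Take $n,K,f$ as in Section 4. A *run* is a maximal relatively convex subset of a coset of $nM$ on which $f$ is constant. Put $xEy$ if $(-\infty,x]$ and $(-\infty,y]$ meet the same runs. This is a definable equivalence relation with convex classes.

Suppose $x<y$, $xEy$ and $x\equiv_n y$. The run of $y$ meets $(-\infty,x]$, so it contains $x$, and $f(x)=f(y)$. Thus on each class $X$ agrees with a union of cosets of $nM$. The union is finite by non-singularity.

Let $y$ be the least element of a class, and let $\varepsilon>0$. Some run contains a point $z\in(y-\varepsilon,y]$ but misses $(-\infty,y-\varepsilon]$. In particular it misses $z-n\varepsilon$, so $[y-(n+1)\varepsilon,y]$ is not plain.

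If infinitely many classes were finite, we could choose least elements $y_0<\dots<y_{(n+2)K}$ of classes. Let $\varepsilon$ be the smallest gap between them. The intervals $[y-(n+1)\varepsilon,y]$, for $y=y_{(n+2)i}$ with $1\le i\le K$, would be disjoint, non-plain and of equal length. This contradicts Lemma 4. ∎
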